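# A one-page proof of the strong converse for the Gaussian multiple access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Tan proved the strong converse for the $N$-user Gaussian multiple access channel. We give a short, self-contained proof. We choose the product input distribution that maximizes a Rényi entropy of the output. Exponential tilting preserves independence, so the second-derivative test at the maximizer bounds that entropy. The Cauchy–Schwarz inequality then finishes the proof. The argument also shows that the probability of correct decoding decays exponentially outside the capacity region, and it gives an $O(\sqrt n)$ remainder whose constant depends neither on the number of users nor on their powers.

## 1. Setting and results

Logarithms are natural. Let $\varphi$ be the standard Gaussian density on $\mathbb R^n$, and let $C(P)=\frac12\log(1+P)$.

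A *code* of blocklength $n$ for $N$ users with powers $P_1,\dots,P_N$ consists of a possibly randomized decoder and codewords $x_i(1),\dots,x_i(M_i)\in\mathbb R^n$ for each user $i$, with

$$\|x_i(w_i)\|^2\le nP_i\qquad\text{for all } i \text{ and } w_i. \tag{1}$$

The messages $W_i\in\{1,\dots,M_i\}$ are independent and uniform. The decoder observes

$$Y=\sum_{i=1}^N x_i(W_i)+Z,$$

where $Z\sim\varphi$ is independent of the messages. Let $p_c$ be the probability that it recovers all $N$ messages, so that $1-p_c$ is the average error probability. For $T\subseteq\{1,\dots,N\}$, put $M_T=\prod_{i\in T}M_i$ and $P_T=\sum_{i\in T}P_i$.

A tuple $(R_1,\dots,R_N)\in\mathbb R_+^N$ is *$\varepsilon$-achievable* if some sequence of codes has $\liminf_n \frac1n\log M_i\ge R_i$ for all $i$ and $\limsup_n(1-p_c)\le\varepsilon$.

**Theorem.** *For every code, every nonempty $T\subseteq\{1,\dots,N\}$ and every $\delta\in(0,\frac12]$,*

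$$\log M_T\;\le\; nC(P_T)+n\delta+\frac2\delta\log\frac1{p_c}. \tag{2}$$

**Corollary.** *Let $T$ be any nonempty set of users and let $0\le\varepsilon<1$.*

**(a) Strong converse.** *Every $\varepsilon$-achievable tuple satisfies $\sum_{i\in T}R_i\le C(P_T)$. Hence it lies in the Cover–Wyner region.*

**(b) Exponential decay.** *If a code has $\Delta:=\frac1n\log M_T-C(P_T)>0$, then*

$$p_c\le \exp\!\big(-\tfrac n8\min\{\Delta,\Delta^2\}\big).$$

**(c) Remainder.** *If a code has average error probability at most $\varepsilon$, and $L=\log\frac1{1-\varepsilon}$, then*

$$\log M_T\le nC(P_T)+\max\{\sqrt{8nL},\,8L\}.$$

Part (a) is the main theorem of Fong and Tan [6, Theorem 1] at full strength.

## 2. Previous work and what is new

The capacity region is due to Cover [4] and Wyner [13]. The obstacle to a strong converse is that the received energy need not concentrate. For example, if two users send $\pm\sqrt{nP_i}\,e_1$ with independent uniform signs, their sum has energy $n(\sqrt{P_1}+\sqrt{P_2})^2$ with probability $\frac12$. So the single-user argument does not apply with power $P_1+P_2$. There are two known ways around this.

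**Wringing.** Dueck [5] and Ahlswede [1] introduced wringing for finite alphabets. Fong and Tan [6] expurgate the code, quantize the inputs, apply Ahlswede's wringing lemma, and finish with a hypothesis-testing bound. They obtain a remainder $O(\sqrt{n\log n})$ for any $N$. Kosut [9] improved this to $O(\sqrt n)$ for two users by developing a new dependence measure.

**Spectral decomposition.** For two users, Tan determined the exact second-order regions at the corner points [11] and, for $\varepsilon<\frac12$, on the relative interior of the sum-rate face [12]. He splits $\mathbb R^n$ into a "diffuse" and an "exceptional" subspace. Han and Yagi [8] adapted this idea to give a proof of (a) for all $N$ without wringing. Theirs is the simplest earlier proof that I know. It has four stages:

1. Apply a Verdú–Han converse lemma.
2. Split $\mathbb R^n$ according to the eigenvalues of the inputs' second-moment matrices.
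3. Change measure to a Gaussian whose variance is inflated on the exceptional subspace.
4. Bound separately the noise terms, the cross terms between users, and the exceptional terms.

Their bounds [8, Lemmas 2 and 4], as stated, give $p_c=O(n^{-1/2})$ at a fixed rate tuple outside the region, and a remainder $O(n^{3/4})$ at fixed $\varepsilon$.

**What is new.** The main contribution is the proof in Section 3. It needs no expurgation, quantization, wringing lemma, subspace decomposition or cross-term estimate, and it quotes no coding lemma. It uses only the existence of a maximum on a compact set, a second-order Taylor expansion, and the inequalities of Hölder, Jensen and Cauchy–Schwarz. To my knowledge, the Lemma below and the exponential bound (b) are also new, as is the $O(\sqrt n)$ remainder for $N\ge3$.

**Borrowed ideas.** Proving strong converses through Rényi quantities goes back to Arimoto [3]. Second-order perturbation at an extremizer is a standard device; see, for example, [2, 7]. Passing to a better-behaved product distribution is in the spirit of wringing, especially Kosut's version [9]. Step 3 below is the usual Gaussian maximum-entropy argument.

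## 3. The proof

Fix codebooks satisfying (1), and put $P=\sum_{i=1}^N P_i$. For a message tuple $w=(w_1,\dots,w_N)$, write $s_w=\sum_i x_i(w_i)$. If the message tuple has distribution $q$, the output has density

$$f_q(y)=\sum_w q(w)\,\varphi(y-s_w).$$

**Lemma.** *For every product distribution $q=q_1\times\dots\times q_N$ and every $\alpha\in(0,1)$,*

$$\int f_q^{\,\alpha}\;\le\;\Big(\frac{2\pi e\,(1+P)}{\alpha}\Big)^{n(1-\alpha)/2}. \tag{3}$$

**Proof.** We have $f_q(y)^\alpha\le\sum_w\varphi(y-s_w)^\alpha$, so $\int f_q^\alpha$ is continuous in $q$ by dominated convergence. The product distributions form a compact set. It therefore suffices to prove (3) for a product distribution $q$ that *maximizes* $\int f_q^\alpha$. For this $q$, put

$$f=f_q,\qquad A=\int f^\alpha,\qquad g=f^\alpha/A .$$

Both $f$ and $g$ are probability densities with Gaussian tails, so their moment generating functions are finite and smooth. Write $\mathbb E_f$ and $\mathbb E_g$ for expectation when $Y$ has density $f$ or $g$, and let $\mu=\mathbb E_fY$.

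*Step 1: tilt the maximizer.* For $\theta\in\mathbb R^n$, the distribution

$$q_\theta(w)\;\propto\; q(w)\,e^{\langle\theta,s_w\rangle}=\prod_i q_i(w_i)\,e^{\langle\theta,x_i(w_i)\rangle}$$

is again a product distribution. Completing the square gives

$$e^{\langle\theta,y\rangle}\varphi(y-s_w)=e^{\|\theta\|^2/2}\,e^{\langle\theta,s_w\rangle}\,\varphi(y-\theta-s_w).$$

Multiply by $q(w)$, sum over $w$, and normalize both sides to have integral one:

$$\frac{e^{\langle\theta,y-\mu\rangle}f(y)}{\mathbb E_f\,e^{\langle\theta,Y-\mu\rangle}}=f_{q_\theta}(y-\theta).$$

Raise this to the power $\alpha$ and integrate over $y$. By maximality, the right side gives at most $A$. Since $f^\alpha=Ag$, we obtain

$$\mathbb E_g\,e^{\alpha\langle\theta,Y-\mu\rangle}\le\big(\mathbb E_f\,e^{\langle\theta,Y-\mu\rangle}\big)^\alpha\qquad\text{for all }\theta\in\mathbb R^n. \tag{4}$$

*Step 2: expand at $\theta=0$.* Take $\theta=te_k$, where $e_k$ is the $k$th coordinate vector, and let $U=Y_k-\mu_k$. Since $\mathbb E_fU=0$, inequality (4) reads

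$$1+\alpha t\,\mathbb E_gU+\tfrac12\alpha^2t^2\,\mathbb E_gU^2\;\le\;1+\tfrac12\alpha t^2\,\mathbb E_fU^2+O(|t|^3).$$

Add the inequalities for $t$ and $-t$, cancel the constants, divide by $\alpha t^2$, and let $t\to0$. This gives $\alpha\,\mathbb E_gU^2\le\mathbb E_fU^2$.

Under $f$, the vector $Y$ is the sum of the independent vectors $Z$ and $X_i=x_i(W_i)$, where $W_i\sim q_i$. Variances of independent vectors add. Summing over $k$ and using (1),

$$\alpha\,\mathbb E_g\|Y-\mu\|^2\le\mathbb E_f\|Y-\mu\|^2=n+\sum_i\mathbb E\|X_i-\mathbb EX_i\|^2\le n(1+P). \tag{5}$$

*Step 3: compare with a Gaussian.* Let $v=(1+P)/\alpha$, and let $\gamma$ be the density of $\mathcal N(\mu,vI_n)$. By (5),

$$\mathbb E_g\log\gamma(Y)=-\frac n2\log(2\pi v)-\frac{\mathbb E_g\|Y-\mu\|^2}{2v}\;\ge\;-\frac n2\log(2\pi ev).$$

Hölder's inequality and then Jensen's inequality give

$$1\;\ge\;\int f^\alpha\gamma^{1-\alpha}=A\,\mathbb E_g\,e^{(1-\alpha)\log\gamma(Y)}\;\ge\; A\,(2\pi ev)^{-n(1-\alpha)/2}.$$

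This is (3). ∎

**Proof of the Theorem.** Fix the messages of the users outside $T$ at values for which the conditional probability of correct decoding is at least $p_c$. A receiver that hears only the users in $T$ can add these fixed codewords to its observation and run the original decoder. This gives a code for the users in $T$ with success probability at least $p_c$. So we may assume that $T$ is the set of all users, and we write $M=M_T$.

Let $f$ now be the output density under uniform messages, and let

$$m(y)=\frac1M\max_w\varphi(y-s_w).$$

If $d(w|y)$ is the probability that the decoder outputs $w$ on seeing $y$, then

$$p_c=\int\frac1M\sum_w d(w|y)\,\varphi(y-s_w)\,dy\le\int m .$$

A maximum of nonnegative numbers is at most their sum. Hence $m\le f$ and $m(y)^{1+\delta}\le M^{-1-\delta}\sum_w\varphi(y-s_w)^{1+\delta}$. By Cauchy–Schwarz,

$$p_c^2\;\le\;\int m^{1+\delta}\int m^{1-\delta}\;\le\; M^{-\delta}\int\varphi^{1+\delta}\int f^{1-\delta}. \tag{6}$$

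The first integral on the right equals $(2\pi)^{-n\delta/2}(1+\delta)^{-n/2}$. The uniform distribution on message tuples is a product distribution, so the Lemma with $\alpha=1-\delta$ bounds the second. Together,

$$
\begin{aligned}
\log\Big(\int\varphi^{1+\delta}\int f^{1-\delta}\Big)
&\le n\delta\,C(P)+\frac n2\big[\delta-\log(1+\delta)-\delta\log(1-\delta)\big]\\
&\le n\delta\,C(P)+n\delta^2 .
\end{aligned}\tag{7}
$$

The last step uses $\delta-\log(1+\delta)\le\delta^2/2$ and $-\log(1-\delta)\le3\delta/2$, both valid for $0\le\delta\le\frac12$. By (6) and (7),

$$2\log p_c\le-\delta\log M+n\delta\,C(P)+n\delta^2,$$

which is (2). ∎

**Proof of the Corollary.**

(a) Along the given sequence of codes, $p_c\ge(1-\varepsilon)/2$ for all large $n$. Divide (2) by $n$ and let $n\to\infty$ to get $\sum_{i\in T}R_i\le C(P_T)+\delta$. Then let $\delta\to0$.

(b) Inequality (2) says that $p_c\le e^{-n\delta(\Delta-\delta)/2}$. Take $\delta=\frac12\min\{1,\Delta\}$, so that $\Delta-\delta\ge\Delta/2$.

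(c) If $\Delta\le0$ there is nothing to prove. Otherwise (b) gives $n\min\{\Delta,\Delta^2\}\le8L$, so $n\Delta\le\max\{8L,\sqrt{8nL}\}$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**Why the maximization is needed.** A variance bound alone does not imply (3). The equal mixture of $\mathcal N(0,I_n)$ and $\mathcal N(0,(1+2P)I_n)$ has total variance $n(1+P)$. Yet for $P>0$ its second component makes it violate (3) when $\alpha$ is close to $1$ and $n$ is large.

The proof uses the variance bound on a whole family of inputs that is closed under tilting. Independence of the users supplies that family, and the per-codeword constraint (1) makes the bound hold throughout it. At the maximizer, the variance bound passes from $f$ to $f^\alpha/\int f^\alpha$ at the cost of a factor $1/\alpha$. This step replaces both wringing and the spectral decomposition.

**Sharpness.** The order $\sqrt n$ in (c) cannot be improved in general. For $N=1$, $P>0$ and $\varepsilon>\frac12$, the best codes exceed $nC(P)$ by a positive multiple of $\sqrt n$ [10]. I make no claim that the constants in (b) and (c) are optimal. In particular, (c) does not recover the exact two-user coefficients of [11, 12].
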